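\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Theo}[Prop]{Theorem}
\newtheorem{Coro}[Prop]{Corollary}
\newtheorem{Nota}[Prop]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{\sc Ordering particle filters by their size: what fails and what survives.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The likelihood estimate of a particle filter is the basic ingredient of particle Markov chain Monte Carlo and of several variational methods. Does it improve when particles are added? For importance sampling it does, in the convex order. We show that this fails for the bootstrap filter, for every pair of sizes, already with two states and one resampling step. We then determine what remains true. With $T$ observations, the $k$-th moment of the estimate is nonincreasing from $N=Tk(k-1)/2$ particles on, in every model. For the variance the answer is exact: $N'>N$ particles are at least as good as $N$ in every model if and only if $(1-1/N')^{T-1}/N'\le(1-1/N)^{T-1}/N$. When this inequality fails the convex order can be reversed, and there is a model in which every added particle, up to the $T$-th, makes the estimate worse.
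\end{abstract}

\section{Introduction}

Simulation rests on the expectation that more effort buys more accuracy. Limit theorems support this for large sample sizes, but the user has to choose between two finite ones, in a model whose constants are unknown. A useful guarantee should therefore compare two given sizes and hold for all models.

As an example, think of an analyst fitting a hidden Markov model to $T$ observations. The likelihood $Z$ is intractable and is replaced by the unbiased estimate $Z_N$ of a bootstrap particle filter with $N$ particles \cite{GSS,DM}. It may be inserted in a Metropolis--Hastings ratio \cite{AR,ADH}, or $\E\log Z_N$ may be maximized as a lower bound for $\log Z$ \cite{Mad,Nae,Le}. If the results are too noisy, the analyst increases $N$. Can this make things worse?

For an average of independent, identically distributed importance weights it cannot, because such averages decrease in the convex order as the sample grows. Andrieu and Vihola \cite{AV} showed that a decrease in this order raises the acceptance rate and lowers the asymptotic variance of the Metropolis--Hastings chain. The same order explains the monotonicity of importance weighted variational bounds \cite{BGS,MF}. These arguments do not cover particle filters, since resampling makes the particles interact and a large filter is not an average of smaller ones. To our knowledge, whether $Z_N$ decreases in the convex order has remained open. It is well known that resampling can be harmful when later observations contradict earlier ones, but one may still hope that a larger filter always suffers less from this than a smaller one.

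We prove that this is not so, and we identify a weaker comparison that holds in all models. The closest earlier work concerns the moments of $Z_N$. Exact expansions over the genealogies of the particles were obtained in \cite{DPR,CDG} and used for variance estimation in \cite{LW}. Under mixing assumptions, a number of particles proportional to $T$ keeps the relative variance bounded \cite{CDG} and leads to a lognormal limit \cite{BDD}. We use the same expansion. The additional observation is that, by H\"older's inequality, none of its terms is smaller than the term with no coalescence. This gives monotonicity without mixing assumptions, and it singles out $N=T$ as the exact threshold for the variance.

Section 2 introduces the filter and shows that the convex order fails, together with its consequences for acceptance rates and variational bounds. Section 3 gives the comparison of moments, shows that it is optimal for the variance, and discusses the choice of $N$. The proofs are collected in an Appendix.

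\section{Comparing filters in the convex order.}

\subsection{The filter and its likelihood estimate.}

A \emph{model of length} $T\ge 2$ consists of a Markov chain $X_1,\dots,X_T$, with initial law $\mu$ and transition kernels $M_2,\dots,M_T$, and of bounded measurable potentials $G_1,\dots,G_T\ge0$ such that
$$Z:=\E\prod_{t=1}^TG_t(X_t)>0 .$$
In a hidden Markov model, $G_t(x)$ is the density of the $t$-th observation given $X_t=x$.

The bootstrap filter with multinomial resampling draws $\xi_1^1,\dots,\xi_1^N$ independently from $\mu$. Given the generations before $t$, it draws $\xi_t^1,\dots,\xi_t^N$ independently from
$$\sum_{j=1}^N\frac{G_{t-1}(\xi_{t-1}^j)}{\sum_{l}G_{t-1}(\xi_{t-1}^l)}\,M_t(\xi_{t-1}^j,\cdot).$$
The estimate and its normalized version are
$$Z_N=\prod_{t=1}^T\Big(\frac1N\sum_{i=1}^NG_t(\xi_t^i)\Big),\qquad W_N=Z_N/Z ,$$
where the filter stops and returns $0$ if a factor vanishes. It is classical that $\E W_N=1$; see \cite{DM}, or (\ref{expansion}) below with $k=1$.

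For bounded variables, $U\le_{cx}V$ means that $\E\varphi(U)\le\E\varphi(V)$ for every convex $\varphi:\mathbb R\to\mathbb R$. Equivalently \cite[Section 3.A]{SS}, $\E U=\E V$ and
\begin{equation}\label{stoploss}
\E(U-x)_+\le \E(V-x)_+\quad\mbox{for all }x\in\mathbb R .
\end{equation}
We write $U<_{cx}V$ if, in addition, the laws differ. Integrating the difference of the two sides of (\ref{stoploss}) shows that then $\Var U<\Var V$. The question is whether
\begin{equation}\label{question}
W_{N'}\le_{cx}W_N\quad\mbox{for }N<N'.
\end{equation}

To express our results in terms of Markov chains we use the benchmark of \cite{Pitt}, which isolates the effect of the noise. The parameter is proposed independently from its exact posterior, and the normalized estimate $W$ has the same law at every parameter value. From a state with estimate $w$, a move is accepted with probability $a(w)=\E\min(1,W/w)$. At stationarity the current estimate has the size-biased law of $W$, whose expectation we denote by $\E^*$. The lag $n$ autocorrelation of a nonconstant square integrable function of the parameter is $\E^*(1-a(W))^n$. Hence the acceptance rate and the integrated autocorrelation time are
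$$\alpha(W)=\E\min(W,\widetilde W),\qquad I(W)=2\,\E^*[1/a(W)]-1,$$
where $\widetilde W$ is an independent copy of $W$.

\subsection{Failure after one resampling step.}

For $g,\delta\in(0,1)$, let $\mathcal S(g,\delta)$ be the model of length $2$ in which $X_1=X_2$ is uniform on $\{0,1\}$ and
$$G_1(0)=1,\quad G_1(1)=g,\qquad G_2(0)=\delta,\quad G_2(1)=1 .$$
It can be given any greater length by appending potentials equal to $1$.

\begin{Prop}\label{twostep}
(a) In $\mathcal S(g,g)$, relation (\ref{question}) fails for every pair $N<N'$.

(b) For every $K$ there are $g,\delta$ such that, in $\mathcal S(g,\delta)$, both the variational bound $\E\log Z_N$ and the acceptance rate $\alpha(W_N)$ are strictly decreasing for $N=1,\dots,K$.
\end{Prop}

In (a) the number $g$ may be as close to $1$ as we like. So (\ref{question}) cannot be rescued by taking $N$ or $N'/N$ large, or by assuming nearly constant potentials. The obstruction in (a) lies in the extreme tail. Part (b) shows that the criteria used in practice can also move in the wrong direction, over an arbitrarily long range of sizes.

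\section{Comparing filters through their moments.}

\subsection{A threshold valid for all models.}

We now restrict the convex functions to powers. For integers $k\ge2$ and $N\ge k$ put
$$\Psi_{k,T}(N)=\frac1{N-k+1}\prod_{i=1}^{k-1}\Big(1-\frac iN\Big)^T .$$

\begin{Theo}\label{moments}
In every model of length $T$, the sequence
$$\frac{\E W_N^k-1}{\Psi_{k,T}(N)},\qquad N\ge k,$$
is nonnegative and nonincreasing. In particular,
$$\E W_{N'}^k\le \E W_N^k\quad\mbox{whenever } N'>N\ge T\binom k2 .$$
\end{Theo}

Thus, beyond this threshold, $\E\varphi(W_N)$ is nonincreasing for every polynomial $\varphi$ of degree at most $k$ with nonnegative coefficients. Any such threshold must tend to infinity with $k$. Indeed, the proof of Proposition \ref{twostep}(a) shows that the largest value of $W_N$ in $\mathcal S(g,g)$ increases strictly with $N$, so that $\E W_{N+1}^k>\E W_N^k$ for fixed $N$ and all large $k$.

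\subsection{The exact answer for the variance.}

For $k=2$ the function $\Psi_{k,T}$ becomes
$$\psi_T(N)=\frac1N\Big(1-\frac1N\Big)^{T-1},$$
which we also use for $N=1$. It increases strictly on $[1,T]$ and decreases strictly on $[T,\infty)$. This function decides the comparison of any two sizes.

\begin{Theo}\label{sharp}
Let $T\ge2$ and $1\le N<N'$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\psi_T(N')>\psi_T(N)$.
\item[(ii)] $\Var W_{N'}>\Var W_N$ in some model of length $T$.
\item[(iii)] $W_N<_{cx}W_{N'}$ in some two-state model of length $T$.
\end{enumerate}
There is a single two-state model of length $T$ in which
\begin{equation}\label{reversal}
W_1<_{cx}W_2<_{cx}\dots<_{cx}W_T .
\end{equation}
Moreover, for $2\le N<N'$,
\begin{equation}\label{ratio}
\sup\frac{\Var W_{N'}}{\Var W_N}=\frac{\psi_T(N')}{\psi_T(N)},
\end{equation}
where the supremum runs over the models of length $T$ with $\Var W_N>0$. For any $s>0$, it is approached along two-state models with $\Var W_N\to s$.
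\end{Theo}

So adding one particle to $N$ is safe for the variance in all models exactly when $N\ge T$. Below this size it can be harmful for all convex criteria at once. The last assertion shows that the loss in variance is not confined to models in which the smaller filter is already very noisy.

\begin{Nota}{\rm
The inequality $\ge$ in (\ref{ratio}) also holds for any other unbiased resampling scheme applied at every step, such as the residual, stratified or systematic one. Its proof uses only that $\E Z_N=Z$ and that particles move independently once their parents have been chosen. Hence none of these schemes has a threshold smaller than $T$.}
\end{Nota}

One might expect lower moments to behave at least as well as the variance. In fact they admit no threshold depending only on the length.

\begin{Prop}\label{lower}
Let $T\ge2$ and $1<r\le 2-1/T$. For every $K$ there is a three-state model of length $T$ with $\E W_1^r<\E W_2^r<\dots<\E W_K^r$.
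\end{Prop}

Consequently, $r=2$ is the smallest exponent $r>1$ for which a threshold exists at every length. We do not determine the best threshold for integers $k\ge3$, and we do not treat noninteger exponents above $2-1/T$.

\subsection{Choosing the number of particles.}

The size of a filter is commonly chosen by estimating its noise in a pilot run and assuming that the variance scales as $1/N$. Theorem \ref{sharp} justifies this rule for $\Var W_N$, as an upper bound and up to the factor $e$, provided the pilot filter has at least $T$ particles.

\begin{Coro}\label{tuning}
(a) If $N'>N\ge T$, then in every model of length $T$
$$\Var W_{N'}\le \min\Big(1,\frac{eN}{N'}\Big)\Var W_N\qquad\mbox{and}\qquad I(W_{N'})\le 2I(W_N)+1 .$$

(b) If $2\le N<N'$ and $R<\psi_T(N')/\psi_T(N)$, there is a two-state model of length $T$ with $I(W_N)\le7$ and $I(W_{N'})\ge 2R+1$.
\end{Coro}

Table \ref{table} gives the worst case (\ref{ratio}) for $T=100$. An analyst whose filter has relative variance $1$ with $10$ particles may find a relative variance above $1000$ with $100$ particles.

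\begin{table}[htbp]
\begin{center}
\begin{tabular}{|r|cccc|}
\hline
 & $N'=100$ & $N'=200$ & $N'=1000$ & $N'=10000$\\
\hline
$N=10$ & 1250 & 1030 & 307 & 33.5\\
$N=20$ & 11.9 & 9.77 & 2.91 & 0.318\\
$N=50$ & 1.37 & 1.12 & 0.335 & 0.0366\\
$N=100$ & 1 & 0.823 & 0.245 & 0.0268\\
\hline
\end{tabular}
\caption{Supremum of $\Var W_{N'}/\Var W_N$ over models of length $100$, to three significant digits.}\label{table}
\end{center}
\end{table}

\section*{Appendix: Proofs.}

\noindent\textbf{Proof of Proposition \ref{twostep}.}
(a) Here $Z=g$. If no initial particle is in state $1$, then $Z_N=g$. Otherwise the first factor of $Z_N$ is at most $1-(1-g)/N$ and the second is at most $1$. Both bounds are attained when exactly one initial particle is in state $1$ and it is the parent of the whole second generation. This has positive probability, so the largest value of $W_N$ is
$$x_N=\frac1g\Big(1-\frac{1-g}N\Big).$$
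Since $x_N<x_{N'}$, we have $\E(W_{N'}-x_N)_+>0=\E(W_N-x_N)_+$.

(b) Let $A_N$ be the event that all initial particles are in state $1$, and let $S_N\supset A_N$ be the event that some particle of the second generation is in state $1$. The law of the particles does not depend on $\delta$. Outside $A_N$, each parent is in state $1$ with conditional probability at most $Ng$. Hence
$$\Prob(A_N)=2^{-N},\qquad \Prob(S_N\setminus A_N)\le N^2g .$$
On $S_N$ we have $g/N\le Z_N\le1$, and outside it $g\delta\le Z_N\le\delta$. For fixed $g$ and $N$, therefore,
\begin{equation}\label{logs}
\E\log Z_N=(1-\Prob(S_N))\log\delta+O(1)\quad\mbox{as }\delta\to0 .
\end{equation}
In the limiting model with $\delta=0$ we have $Z=g/2$. There $W_N$ equals $2$ on $A_N$, vanishes outside $S_N$, and never exceeds $2/g$. It follows that $\alpha(W_N)=2\cdot4^{-N}+O(g)$ in this model.

Fix $g$ so small that these acceptance rates and the numbers $\Prob(S_N)$ are strictly decreasing for $N\le K$. The claim follows for small $\delta>0$ from (\ref{logs}) and the continuity of $\alpha(W_N)$ at $\delta=0$.
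\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{moments}.}
We first derive the moment expansion of \cite{DPR,CDG} in the form we need. For bounded $f\ge0$ let
$$Q_tf(x)=G_{t-1}(x)\int f(y)M_t(x,dy),\qquad
\gamma_t^N(f)=\prod_{s<t}\Big(\frac1N\sum_{i}G_s(\xi_s^i)\Big)\cdot\frac1N\sum_{i}f(\xi_t^i),$$
with $\gamma_t^N=0$ once the filter has stopped. Then $Z_N=\gamma_T^N(G_T)$. Put $\nu_1=\mu$ and $\nu_t(f)=\gamma_{t-1}^N(Q_tf)$ for $t\ge2$. Given the past $\mathcal F_{t-1}$, the measure $\gamma_t^N$ is $\nu_t(1)$ times the empirical measure of $N$ independent draws from $\nu_t/\nu_t(1)$.

Let $\mathbf f=(f_1,\dots,f_k)$ be a list of bounded nonnegative functions. For a measure $\nu$ write $\nu[\mathbf f]=\prod_l\nu(f_l)$, and let $Q_t$ act on each entry of the list. For a partition $\pi$ of $\{1,\dots,k\}$ into $|\pi|$ blocks, let $C_\pi\mathbf f$ be the list consisting of the products $\prod_{l\in B}f_l$ over the blocks $B$, ordered by their least elements, followed by $k-|\pi|$ copies of the function $1$.

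Expand $\gamma_t^N[\mathbf f]$ as a sum over $k$-tuples of particle indices, and group the tuples according to which indices coincide. With $(N)_b=N(N-1)\cdots(N-b+1)$ this gives
$$\E\big(\gamma_t^N[\mathbf f]\mid\mathcal F_{t-1}\big)=\sum_\pi\frac{(N)_{|\pi|}}{N^k}\,\nu_t[C_\pi\mathbf f],$$
where both sides vanish if $\nu_t(1)=0$. Applying this for $t=T,\dots,1$, we obtain
\begin{equation}\label{expansion}
\E Z_N^k=\sum_{\boldsymbol\pi}P_N(\boldsymbol\pi)\,m(\boldsymbol\pi),
\end{equation}
where the sum runs over sequences of partitions $\boldsymbol\pi=(\pi_1,\dots,\pi_T)$ and
$$P_N(\boldsymbol\pi)=\prod_{t=1}^T\frac{(N)_{|\pi_t|}}{N^k},\qquad
m(\boldsymbol\pi)=\mu\big[C_{\pi_1}Q_2C_{\pi_2}\cdots Q_TC_{\pi_T}(G_T,\dots,G_T)\big].$$
The weights $P_N(\boldsymbol\pi)$ add up to $1$, and $m(\boldsymbol\pi)$ does not depend on $N$. Let $h_T=G_T$ and $h_{t-1}=Q_th_t$, so that $Z=\mu(h_1)$. The sequence $\boldsymbol\pi_0$ in which all blocks are singletons has $m(\boldsymbol\pi_0)=Z^k$.

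We claim that
\begin{equation}\label{key}
m(\boldsymbol\pi)\ge Z^k\quad\mbox{for every }\boldsymbol\pi .
\end{equation}
Say that a list $\mathbf f$ \emph{dominates} $h$ if $\prod_lf_l\ge h^k$ pointwise. The initial list $(G_T,\dots,G_T)$ dominates $h_T$. The operation $C_\pi$ does not change the product of the entries, so it preserves domination. If $\mathbf f$ dominates $h$, then for every finite measure $\nu$ H\"older's inequality gives
\begin{equation}\label{holder}
\prod_{l=1}^k\nu(f_l)\ge\Big(\nu\big(\textstyle\prod_lf_l^{1/k}\big)\Big)^k\ge\nu(h)^k .
\end{equation}
Taking $\nu=G_{t-1}(x)M_t(x,\cdot)$, we see that $Q_t$ maps lists dominating $h_t$ to lists dominating $h_{t-1}$. So the list in the definition of $m(\boldsymbol\pi)$ dominates $h_1$, and (\ref{holder}) with $\nu=\mu$ proves (\ref{key}).

We can now write
$$\E W_N^k-1=\sum_{\boldsymbol\pi\ne\boldsymbol\pi_0}P_N(\boldsymbol\pi)\Big(\frac{m(\boldsymbol\pi)}{Z^k}-1\Big),$$
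and every bracket is nonnegative. For $N\ge k$,
$$\frac{P_N(\boldsymbol\pi)}{\Psi_{k,T}(N)}=(N-k+1)\prod_{t=1}^T\ \prod_{i=|\pi_t|}^{k-1}\frac1{N-i}.$$
If $\boldsymbol\pi\neq\boldsymbol\pi_0$, the double product contains the factor $1/(N-k+1)$, so this ratio is nonincreasing in $N$. That is the first assertion. For the second, note that for real $x\ge T\binom k2\ge k$,
$$\frac d{dx}\log\Psi_{k,T}(x)=\sum_{i=1}^{k-1}\frac{Ti}{x(x-i)}-\frac1{x-k+1}\le\frac{T\binom k2/x-1}{x-k+1}\le0 .$$
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{sharp}.}
We have noted that (iii) implies (ii). Theorem \ref{moments} with $k=2$ gives $\le$ in (\ref{ratio}), and hence shows that (ii) implies (i) when $N\ge2$. When $N=1$, (i) always holds. It remains to construct the models.

Let $p,g\in(0,1)$. Consider the chain on $\{0,1\}$ that starts at $1$ with probability $p$, stays there with probability $p$ at each step, and never leaves $0$. Take
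$$G_t(0)=1,\quad G_t(1)=g\quad(t<T),\qquad G_T(0)=0,\quad G_T(1)=1 .$$
Then $Z=p^Tg^{T-1}$. We keep $g$, $T$ and the sizes of the filters fixed and let $p\to0$. The constants in the $O$ terms may depend on these fixed quantities.

In a filter with $n$ particles, let $K_t$ be the number of particles in state $1$ at time $t$, and put
$$v_n=\frac1n\Big(1-\frac{1-g}n\Big)^{T-1}.$$
If $K_T\ge1$ then all $K_t\ge1$. Therefore
\begin{equation}\label{Zn}
Z_n=\frac{K_T}n\prod_{t<T}\Big(1-\frac{(1-g)K_t}n\Big)\le K_Tv_n\le1 .
\end{equation}
For $1\le j\le n$, let $B_{n,j}$ be the event that $K_1=\dots=K_{T-1}=1$ and $K_T=j$. On it $Z_n=jv_n$. Given the past and the choice of parents, the particles land in state $1$ independently, each with probability at most $p$. So a sequence $(k_1,\dots,k_T)$ of counts has probability $O(p^{k_1+\dots+k_T})$, and
\begin{equation}\label{rest}
\Prob\big(\{K_T\ge j\}\setminus B_{n,j}\big)=O(p^{T+j}).
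\end{equation}
With $j=1$, unbiasedness gives $Z=v_n\Prob(B_{n,1})+O(p^{T+1})$. Hence both $\Prob(B_{n,1})$ and $\Prob(Z_n>0)$ equal $(Z/v_n)(1+O(p))$, and
\begin{equation}\label{varn}
\Var Z_n=Zv_n(1+O(p)).
\end{equation}
Given $K_1=\dots=K_{T-1}=1$, the count $K_T$ is binomial with parameters $n$ and $pg/(n-1+g)$. Comparing its probabilities at $j$ and at $1$, we get
\begin{equation}\label{Bj}
\Prob(B_{n,j})=\frac Z{v_n}\,c_{n,j}\,p^{j-1}(1+O(p)),\qquad c_{n,j}=\frac1{j!}\prod_{i=1}^{j-1}\frac{g(n-i)}{n-1+g}.
\end{equation}
For $n\ge j$ the constant $c_{n,j}$ is positive and nondecreasing in $n$.

Assume (i). Since $v_n\to\psi_T(n)$ as $g\to0$, we can fix $g$ with $v_N<v_{N'}$. We check that, for small $p$,
$$D(x):=\E(Z_{N'}-x)_+-\E(Z_N-x)_+$$
is nonnegative everywhere and positive somewhere. For $x\le0$ it vanishes, and for $x\ge Nv_N$ it is nonnegative by (\ref{Zn}).

Every nonzero value of $Z_N$ or $Z_{N'}$ is at least $x_0=g^{T-1}/N'$. So for $0<x\le x_0$ and small $p$,
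$$D(x)=x\big(\Prob(Z_N>0)-\Prob(Z_{N'}>0)\big)=xZ\Big(\frac1{v_N}-\frac1{v_{N'}}+O(p)\Big)>0 .$$

Finally let $x_0\le x\le Nv_N$, and choose $j\in\{1,\dots,N\}$ with $(j-1)v_N\le x\le jv_N$. By (\ref{Zn}), $Z_N>x$ forces $K_T\ge j$. Then (\ref{rest}) and (\ref{Bj}) yield, uniformly in $x$,
$$\E(Z_N-x)_+=Zp^{j-1}\Big(c_{N,j}\Big(j-\frac x{v_N}\Big)+O(p)\Big).$$
Keeping only the event $B_{N',j}$ for the larger filter,
$$\E(Z_{N'}-x)_+\ge Zp^{j-1}\Big(c_{N',j}\Big(j-\frac x{v_{N'}}\Big)+O(p)\Big).$$
Since $c_{N',j}\ge c_{N,j}$ and $j-x/v_{N'}>0$,
$$D(x)\ge Zp^{j-1}\Big(c_{N,j}\,x_0\Big(\frac1{v_N}-\frac1{v_{N'}}\Big)+O(p)\Big),$$
which is positive for small $p$. This proves (iii). For (\ref{reversal}), fix $g$ with $v_1<\dots<v_T$ and take $p$ small enough for each of the $T-1$ consecutive pairs.

We turn to the inequality $\ge$ in (\ref{ratio}), for arbitrary $2\le N<N'$ and $s>0$. Replace $G_T$ by $1+\lambda G_T$, where $\lambda=(s/(Zv_N))^{1/2}$. The law of the particles is unchanged, and the new estimate is $U_n+\lambda Z_n$, where $U_n\in[0,1]$ is the product over $t<T$ in (\ref{Zn}). Since $U_n=1$ when $K_1=0$, we have $\E U_n\to1$ and $\Var U_n\to0$ as $p\to0$. Also $\lambda Z\to0$, so the new likelihood tends to $1$. By (\ref{varn}), the variance of the new normalized estimate tends to $sv_n/v_N$. This limit is $s$ for $n=N$. For $n=N'$ it tends to $s\,\psi_T(N')/\psi_T(N)$ as $g\to0$.
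\hfill$\Box$

\medskip
\noindent\textbf{Proof of Proposition \ref{lower}.}
In the first model of the preceding proof, split the state $0$ into two states $0_+$ and $0_-$. Each time the chain would be at $0$, it is instead at $0_+$ with probability $q$ and at $0_-$ otherwise, independently of everything else. For $t<T$ let $G_t(0_+)=1$, $G_t(0_-)=0$ and $G_t(1)=g$. Let $G_T$ be the indicator of state $1$. We still have $Z=p^Tg^{T-1}$, $Z_n\le1$ and (\ref{rest}).

Let $H_t$ be the number of particles at $0_+$ at time $t$. On $B_{n,1}$, if $(H_1,\dots,H_{T-1})=h$, the estimate takes the value $z(h)=n^{-T}\prod_{t<T}(g+h_t)$. Let $H$ be binomial with parameters $n-1$ and $q$. Given the past and $K_t=1$, the count $H_t$ has the law of $H$. Given also $H_t=h_t$, the count $K_{t+1}$ is binomial with parameters $n$ and $pg/(g+h_t)$. Hence, up to a factor $1+O(p)$, the probability that $B_{n,1}$ occurs with the counts $h$ is
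$$np\prod_{t<T}\Big(\Prob(H=h_t)\frac{npg}{g+h_t}\Big)=\frac Z{z(h)}\prod_{t<T}\Prob(H=h_t).$$
It follows that
$$\lim_{p\to0}\frac{\E Z_n^r}Z=n^{-T(r-1)}\big(\E(g+H)^{r-1}\big)^{T-1}.$$
Divide by $q^{T-1}$, let $g\to0$ and then let $q\to0$. Since $\E H^{r-1}=(n-1)q+O(q^2)$, the limit is
$$\Big(1-\frac1n\Big)^{T-1}n^{2T-1-Tr},$$
which is strictly increasing in $n$ when $r\le2-1/T$. It suffices to choose $q$, then $g$, then $p$ small enough for $n=1,\dots,K$.
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{tuning}.}
Let $W\ge0$ have mean $1$, and put $S=\E^*W=1+\Var W$. We have $a(w)=\E^*[1/\max(W,w)]$, so Jensen's inequality gives $1/(w+S)\le a(w)\le1/w$. Thus $S\le\E^*[1/a(W)]\le2S$, that is,
\begin{equation}\label{iact}
1+2\Var W\le I(W)\le3+4\Var W .
\end{equation}
If $N'>N\ge T$, then $\psi_T(N')\le\psi_T(N)$ and
$$\frac{\psi_T(N')}{\psi_T(N)}\le\frac N{N'}\Big(1+\frac1{N-1}\Big)^{N-1}\le\frac{eN}{N'} .$$
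Theorem \ref{moments} and (\ref{iact}) now give (a). For (b), the last assertion of Theorem \ref{sharp}, with $s$ slightly below $1$, provides a model with $\Var W_N\le1$ and $\Var W_{N'}\ge R$. Then apply (\ref{iact}).
\hfill$\Box$

\end{document}
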